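\documentclass[11pt]{amsart}
\usepackage{amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathcal U}

\begin{document}
\title[Uncountably categorical modular spaces]{Uncountably categorical modular Banach spaces:\\ a short proof of the Henson--Raynaud theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Henson--Raynaud criterion for uncountable categoricity of a modular Banach space, and of its application to Nakano direct sums. The criterion is obtained from finite representability, without model theory, and a single recurrence argument replaces the case by case study of isometric embeddings. The proof applies to every Nakano direct sum of finite dimensional spaces whose exponents tend to $2$ and whose Jordan--von Neumann constants tend to $1$.
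\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof by which Henson and Raynaud \cite{HR} obtained uncountably categorical Banach spaces that are not isomorphic to a Hilbert space. We use basic facts about ultrapowers and no theorem from logic.

Let us recall the vocabulary. Banach spaces $X$ and $Y$ are called \emph{elementarily equivalent} when an ultrapower of one is linearly isometric to an ultrapower of the other. The spaces elementarily equivalent to $X$ form its \emph{elementary class}. An infinite dimensional space is \emph{$\kappa$-categorical} when this class has, up to linear isometry, a unique member of density character $\kappa$, and \emph{uncountably categorical} when this happens for an uncountable $\kappa$. The terms come from continuous logic \cite{BBHU}. Hilbert space is the basic example, and Shelah and Usvyatsov \cite{SU} showed that all nonseparable examples are controlled, in a model-theoretic sense, by a hilbertian subspace. The spaces of \cite{HR} were studied further by Hanson \cite{Ha}; we know of no proof of their categoricity besides the original one.

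The result of Henson and Raynaud has two parts. The first is a criterion \cite[Theorem 2.1]{HR}. Suppose that all ultrapowers of a modular space $E$ are modular sums $E\oplus_m H$ with $H$ a Hilbert space, and that $E$ is the only isometric copy of itself in any such sum. Then these sums make up the elementary class of $E$. The second and much longer part verifies the hypotheses for certain Nakano direct sums. Uniqueness of the copy is proved there by four different arguments: one for exponents different from $2$, two for $2$-sums of spaces resembling $\ell_q^d$ (with $q>2$ and with $q<2$), and one for finite dimensional perturbations of Hilbert space. The first three rest on asymptotic expansions of norms.

We prove both parts. For the criterion we keep the key observation of \cite{HR}, that a constant family belongs to the ultrapower of a closed subspace only if its value belongs to that subspace. We apply it to finite representability instead of ultraroots. The two cases of the criterion then have one short proof, and the separability assertion follows from the same step. Together with a count of dimensions, this removes the appeal to the L\"owenheim--Skolem theorems and to the transitivity of elementary equivalence.

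The larger saving is in the second part. We look only at the amount by which the modular fails the parallelogram law. This defect does not see Hilbert summands. As a result it is continuous for bounded coordinatewise convergence, and it is preserved near the origin by the non-hilbertian component $A$ of an isometric embedding. These two facts force every vector of the non-hilbertian part to be recurrent under $A$, and uniqueness of the copy follows. No expansion of a norm, duality, or comparison of exponents is needed, and the special hypotheses that \cite{HR} places on $2$-sums disappear. We do not reprove the finer information in \cite{HR} on the images of individual blocks, which plays no role in the argument.

Section~\ref{sec:criterion} contains the criterion. Its two hypotheses are checked for Nakano direct sums in Sections~\ref{sec:ultra} and~\ref{sec:embeddings}, and the conclusion is Corollary~\ref{cor:main}. Section~\ref{sec:examples} recovers the families of examples in \cite{HR} as special cases. The sources of borrowed ideas are indicated where they are used; no result of \cite{HR} is assumed.

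The scalar field $\K$ is $\mathbb R$ or $\mathbb C$. An \emph{embedding} is a linear isometry, not necessarily onto. We write $[x_i]_\U$ for the class of a bounded family in the ultrapower $X_\U$, and identify $X$ with the classes of constant families. A space $Y$ is \emph{finitely representable} in $X$ if, for every $\varepsilon>0$, each finite dimensional subspace of $Y$ is $(1+\varepsilon)$-isomorphic to a subspace of $X$. This holds if and only if $Y$ embeds in an ultrapower of $X$ \cite[Theorem 6.3]{He}.

\section{The general criterion}\label{sec:criterion}

A \emph{modular} on a vector space $X$ is a convex function $\Theta\colon X\to[0,\infty)$ that vanishes exactly at $0$ and is invariant under scalars of modulus one. The associated (Luxemburg) norm has unit ball $\{\Theta\le1\}$ and unit sphere $\{\Theta=1\}$. The letter $\Theta$ will serve for all modulars, and a Hilbert space always carries $\Theta(h)=\|h\|^2$. The \emph{modular sum} $X\oplus_m Y$ is the direct sum with the modular $\Theta(x+y)=\Theta(x)+\Theta(y)$; its two projections are contractions. Two spaces are \emph{isomodular} if some linear bijection between them preserves $\Theta$.

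Suppose that $\Theta$ satisfies the $\Delta_2$ condition, that is, $\Theta(2x)\le C\Theta(x)$ for a constant $C$ and all $x$. Then $\Theta$ is bounded on bounded sets, hence Lipschitz on them by convexity. So $\Theta([x_i]_\U)=\lim_\U\Theta(x_i)$ defines a $\Delta_2$ modular on $X_\U$. It induces the ultrapower norm, because a unit vector of $X_\U$ is represented by unit vectors. Clearly $(X\oplus_m Y)_\U=X_\U\oplus_m Y_\U$.

\begin{theorem}\label{thm:criterion}
Let $F$ be a $\Delta_2$ modular Banach space and $H_0$ a Hilbert space such that $E=F\oplus_m H_0$ is infinite dimensional. Assume that:
\begin{itemize}
\item[(i)] each ultrapower of $F$ is isomodular to $F\oplus_m H$ for some Hilbert space $H$;
\item[(ii)] for each Hilbert space $H$, all embeddings $E\to F\oplus_m H$ map $F$ onto $F$.
\end{itemize}
Then $F$ is separable, and the following are equivalent for a Banach space $X$:
\begin{itemize}
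\item[(a)] $X$ is elementarily equivalent to $E$;
\item[(b)] $X$ and $E$ are finitely representable in each other;
\item[(c)] $X$ is infinite dimensional and linearly isometric to $F\oplus_m H$ for some Hilbert space $H$.
\end{itemize}
Consequently $E$ is $\kappa$-categorical for every uncountable $\kappa$, and for every infinite $\kappa$ if $F$ is finite dimensional.
\end{theorem}

\begin{remark}
The first assertion of \cite[Theorem 2.1]{HR} is the case $H_0=0$. The second is the case where $H_0=\ell_2$ and $F$ is finite dimensional; there (i) is automatic, and (ii) is vacuous for finite dimensional $H$. Condition (b) shows that the class obtained is closed under ultrapowers and ultraroots.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
By (i), an ultrapower of a space $F\oplus_m H$ is again of this form. The implication (a)$\Rightarrow$(b) holds because a space embeds in its ultrapowers.

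\smallskip
1) \emph{(b) implies (c).} Since $X$ embeds in an ultrapower of $E$, we may regard it as a closed subspace of some $Z=F\oplus_m H$. Enlarging $H$, we may also assume $H_0\subset H$. Now $E$ embeds in some $X_\U\subset Z_\U$, and it also embeds in $Z_\U$ by constant families. By (ii) these two embeddings send $F$ onto the same subspace. Thus each $f\in F$ equals some $[x_i]_\U$ with $x_i\in X$, which means that $\lim_\U\|f-x_i\|=0$. Hence $F\subset X$, and $X=F\oplus_m(X\cap H)$. Clearly (b) forces $X$ to be infinite dimensional.

\smallskip
2) \emph{$F$ is separable.} For each $d$, the $d$-dimensional subspaces of $E$ have a countable dense subfamily for the Banach--Mazur distance. The closed span $X$ of all these subfamilies is separable and satisfies (b), so it contains a copy of $F$.

\smallskip
3) \emph{(c) implies (a).} We use the classical count for regular ultrapowers \cite{FMS}. Take a set $\Gamma$ of cardinality $\lambda\ge|X|,|E|$, let $I$ be the set of its finite subsets, and let $\U$ be an ultrafilter on $I$ containing $\{i:\gamma\in i\}$ for every $\gamma\in\Gamma$. Let $Y$ be $X$ or $E$. For each $i\in I$ choose unit vectors $(y_{i,s})_{s\subset i}$ in $Y$ at mutual distances at least $1/2$. The vectors $[y_{i,S\cap i}]_\U$, for $S\subset\Gamma$, are then at mutual distances at least $1/2$, while $|Y_\U|\le\lambda^\lambda=2^\lambda$. So $X_\U$ and $E_\U$ both have density character $2^\lambda$, and both are isometric to $F\oplus_m H$ with $\dim H=2^\lambda$.

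\smallskip
Finally, for the cardinals $\kappa$ in the statement, $F\oplus_m H$ has density character $\kappa$ and infinite dimension exactly when $\dim H=\kappa$.
\end{proof}

\section{Ultrapowers of Nakano direct sums}\label{sec:ultra}

The \emph{Jordan--von Neumann constant} $a(X)$ of a normed space is the least $a\ge1$ such that
\begin{equation}\label{eq:JvN}
2a^{-1}(\|u\|^2+\|v\|^2)\le\|u+v\|^2+\|u-v\|^2\le2a(\|u\|^2+\|v\|^2)
\end{equation}
for all $u,v\in X$. The substitution $(u,v)\mapsto(u+v,u-v)$ exchanges the two inequalities.

From now on, $(E_n)$ is a sequence of finite dimensional normed spaces, possibly zero, and $(p_n)$ is a sequence in $[1,\infty)$, with
\[
p_n\to2\qquad\text{and}\qquad a(E_n)\to1.
\]
Their \emph{Nakano direct sum} is
\[
E=\Big\{x\in\prod_nE_n:\ \Theta(x):=\sum_n\|x(n)\|^{p_n}<\infty\Big\}.
\]
This is a $\Delta_2$ modular Banach space in which the finitely supported vectors are dense. Let $P_n$ be the projection onto the first $n$ coordinates. In any modular space, define the \emph{parallelogram defect} by
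\[
\delta(x,y)=\Theta(x+y)+\Theta(x-y)-2\Theta(x)-2\Theta(y).
\]
It is additive over modular sums, and it vanishes on Hilbert spaces and whenever $x=0$ or $y=0$.

The next proposition is the decomposition of \cite[Proposition 3.1]{HR}. Its first step follows that paper, with coordinatewise limits in place of weak limits.

\begin{proposition}\label{prop:ultra}
Let $\U$ be an ultrafilter, and let $K\subset E_\U$ consist of the classes $[x_i]_\U$ with $\lim_\U x_i(n)=0$ for all $n$. Then $K$ is a Hilbert space, $\Theta=\|\cdot\|^2$ on $K$, and $E_\U=E\oplus_m K$.
\end{proposition}

\begin{proof}
1) \emph{The modular sum.} A bounded family $(x_i)$ has a coordinatewise limit $x$ along $\U$, and $x\in E$ because $\Theta(P_nx)\le\sup_i\Theta(x_i)$ for all $n$. Thus $E_\U$ is the direct sum of $E$ and the closed subspace $K$. For any $n$, an element $\xi=[x_i]_\U$ of $K$ is also represented by the tails $x_i-P_nx_i$. Hence $\Theta(y+\xi)=\Theta(y)+\Theta(\xi)$ for finitely supported $y$, and by density for all $y\in E$.

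\smallskip
2) \emph{The parallelogram law in $K$.} Put
\[
\varepsilon_n=4(a(E_n)-1)+6\max_{0\le t\le2}|t^{p_n}-t^2|,
\]
so that $\varepsilon_n\to0$. If $u,v\in E_n$ and $\max(\|u\|,\|v\|)=1$, then replacing the exponent $p_n$ by $2$ and using \eqref{eq:JvN} gives $|\delta(u,v)|\le\varepsilon_n$. By homogeneity,
\[
|\delta(u,v)|\le\varepsilon_n(\Theta(u)+\Theta(v))\qquad(u,v\in E_n).
\]
Summing over tails, we get $|\delta(\xi,\eta)|\le(\Theta(\xi)+\Theta(\eta))\sup_{k>n}\varepsilon_k$ for $\xi,\eta\in K$ and all $n$. So $\delta=0$ on $K$. This yields $\Theta(t\xi)=t^2\Theta(\xi)$ for integers $t$ by induction, then for rational $t$, and for real $t$ by continuity. Therefore $\Theta=\|\cdot\|^2$ on $K$, and the norm of $K$ satisfies the parallelogram law. By \cite{JvN} it comes from an inner product.
\end{proof}

In particular, if bounded families $(x_i)$ and $(y_i)$ in $E$ have coordinatewise limits $x$ and $y$ along $\U$, then
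\begin{align}
\lim_\U\Theta(x_i)&=\Theta(x)+\lim_\U\|x_i-x\|^2,\label{eq:theta}\\
\lim_\U\delta(x_i,y_i)&=\delta(x,y).\label{eq:delta}
\end{align}

\section{Embeddings of Nakano direct sums}\label{sec:embeddings}

Assume now that the Nakano direct sum $E$ is infinite dimensional. We begin by setting aside its obvious Hilbert summand. If $p_n=2$, write $E_n=F_n\oplus_2H_n$, where $H_n$ is a Hilbert space of the largest possible dimension. If $p_n\ne2$, put $F_n=E_n$ and $H_n=0$. Then
\begin{equation}\label{eq:split}
E=F\oplus_m H_0,
\end{equation}
where $F$ is the Nakano direct sum of the $F_n$ and $H_0$ is the Hilbert sum of the $H_n$, $n\ge1$. Splittings of this kind appear in \cite{AG} and \cite[Section 6]{HR}.

\begin{proposition}\label{prop:rigid}
For every Hilbert space $H$, every embedding $T\colon E\to F\oplus_m H$ maps $F$ onto $F$.
\end{proposition}

Write $Tx=Ax+Bx$, with contractions $A\colon E\to F$ and $B\colon E\to H$, and fix a nonprincipal ultrafilter $\U$ on $\mathbb N$. The proof needs two lemmas. In the first we perturb a vector by distant unit vectors, an idea taken from \cite[Section 4]{HR}. Choosing the perturbation so as to land on the unit sphere gives an exact identity.

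\begin{lemma}\label{lem:modular}
If $x\in E$ and $\|x\|\le1$, then $\Theta(x)=\Theta(Ax)+\|Bx\|^2$.
\end{lemma}

\begin{proof}
The conditions $P_nu=0$, $P_nAu=0$ and $\langle Bu,Bx\rangle=0$ define a subspace of finite codimension in $E$. Pick a unit vector $u_n$ in it, and let $t=(1-\Theta(x))^{1/2}$. By \eqref{eq:theta}, $[x+tu_n]_\U$ has modular $1$, so it is a unit vector. Hence $[Tx+tTu_n]_\U$ is a unit vector too, and \eqref{eq:theta} gives
\[
1=\lim_\U\Theta(Tx+tTu_n)=\Theta(Ax)+\|Bx\|^2+t^2\lim_\U\big(\|Au_n\|^2+\|Bu_n\|^2\big).
\]
By \eqref{eq:theta} again, the last limit is $\lim_\U\Theta(Tu_n)=1$. Since $1-t^2=\Theta(x)$, the lemma follows.
\end{proof}

The second lemma says that the defect detects every nonzero vector of $F$.

\begin{lemma}\label{lem:detect}
Let $v\in F$. If for each $y\in F$ there is $t>0$ with $\delta(tv,ty)=0$, then $v=0$.
\end{lemma}

\begin{proof}
Suppose that $e=v(n)\ne0$. For $y\in F_n$ we have $\delta(tv,ty)=t^{p_n}\delta(e,y)$, so $\delta(e,\cdot)=0$ on $F_n$. As $\delta(e,e)=(2^{p_n}-4)\|e\|^{p_n}$, this forces $p_n=2$.

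Choose $\varphi\in F_n^*$ of norm one with $\varphi(e)=\|e\|$, and let $y\in\ker\varphi$. The numbers
\[
g(k)=\|y+ke\|^2-k^2\|e\|^2\qquad(k\in\mathbb Z)
\]
are nonnegative, and $g(k+1)+g(k-1)-2g(k)=\delta(e,y+ke)=0$. A nonnegative arithmetic progression indexed by $\mathbb Z$ is constant. Thus $\|y+e\|^2=\|y\|^2+\|e\|^2$ for all $y\in\ker\varphi$. By homogeneity $F_n=\ker\varphi\oplus_2\K e$, contrary to the maximality of $H_n$.
\end{proof}

We now iterate $A$, as is done in finite dimensions in \cite[Theorem 6.2]{HR}. The argument is modelled on the classical proof that an isometry of a compact metric space into itself is onto (see \cite{FH}), with $\delta$ in the role of the metric.

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Lemma~\ref{lem:modular} and the parallelogram law in $H$ give $\delta(Az,Ay)=\delta(z,y)$ when $\|z\|+\|y\|\le1$. Since $A$ is a contraction, the same is true of its powers.

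Fix a unit vector $x\in F$. By a diagonal argument, choose $k_1<k_2<\cdots$ such that $A^{k_j}x$ converges coordinatewise. Put
\[
w_j=A^{k_{j+1}-k_j}x\in A(F),
\]
and let $w\in F$ be the coordinatewise limit of $(w_j)$ along $\U$. The vectors $A^{k_j}(w_j-x)=A^{k_{j+1}}x-A^{k_j}x$ tend to $0$ coordinatewise. So for $y\in F$ and $t=1/(2+\|y\|)$, two applications of \eqref{eq:delta} give
\[
\delta\big(t(w-x),ty\big)=\lim_\U\delta\big(t(w_j-x),ty\big)
=\lim_\U\delta\big(tA^{k_j}(w_j-x),tA^{k_j}y\big)=0.
\]
By Lemma~\ref{lem:detect}, $w=x$. Now \eqref{eq:theta} and Lemma~\ref{lem:modular} yield
\[
1+\lim_\U\|w_j-x\|^2=\lim_\U\Theta(w_j)\le\Theta(Ax)=1-\|Bx\|^2.
\]
Hence $Bx=0$, and $x$ lies in the closure of $A(F)$. As $x$ was arbitrary, $T(F)=A(F)$ is a dense subspace of $F$. It is closed because $T$ is an isometry.
\end{proof}

Since $a(F_n)\le a(E_n)$, Proposition~\ref{prop:ultra} applies to $F$ and gives hypothesis (i) of Theorem~\ref{thm:criterion}. Proposition~\ref{prop:rigid} is hypothesis (ii). We have proved:

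\begin{corollary}\label{cor:main}
Let $E$ be an infinite dimensional Nakano direct sum of finite dimensional spaces $E_n$, with $p_n\to2$ and $a(E_n)\to1$. Then $E$ is uncountably categorical. Its elementary class consists of the infinite dimensional spaces $F\oplus_m H$, where $F$ is given by \eqref{eq:split} and $H$ is a Hilbert space.

If no $E_n$ with $p_n=2$ has a one dimensional $2$-summand, then $F=E$, and the class consists of all the spaces $E\oplus_m H$.
\end{corollary}

\section{Addendum: the examples of Henson and Raynaud}\label{sec:examples}

It remains to identify $F$ in the cases considered in \cite{HR}.

\begin{example}[Exponents different from $2$]
If $p_n\ne2$ for all $n$, then $F=E$, and we obtain \cite[Corollary 4.4]{HR}. If instead $E_n=\K$ for all $n$, then $F$ is the closed span of the coordinates with $p_n\ne2$, and we obtain \cite[Corollary 4.5]{HR}.
\end{example}

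\begin{example}[$2$-direct sums]
Let $p_n=2$ for all $n$. In \cite[Section 5]{HR}, each $E_n$ comes with an exponent $q=q_n\in[1,\infty)\setminus\{2\}$, where $q_n\to2$, and satisfies two conditions modelled on $\ell_q^d$ and the Schatten classes. First,
\[
\|x+y\|^2+\|x-y\|^2\ge2(\|x\|^q+\|y\|^q)^{2/q}\qquad(x,y\in E_n)
\]
if $q>2$, and the reverse inequality holds if $q<2$. The second condition implies that $E_n$ is spanned by pairs of unit vectors with $\|x\pm y\|=2^{1/q}$.

Put $c=2^{2/q-1}\ne1$. By the first condition and H\"older's inequality,
\[
\Phi(x,y)=\|x+y\|^2+\|x-y\|^2-2c(\|x\|^2+\|y\|^2)
\]
is nonnegative on $E_n\times E_n$ if $q>2$, and nonpositive if $q<2$. So $a(E_n)\le2^{|2/q_n-1|}\to1$. Moreover $\Phi$ is additive over $F_n\oplus_2H_n$, and on $H_n$ it vanishes only at $(0,0)$. The spanning pairs satisfy $\Phi=0$, so they lie in $F_n$. Thus $F=E$. This gives \cite[Propositions 5.2 and 5.6]{HR}. It also gives the categoricity of the mixed sums in \cite[Corollary 5.8]{HR}, without the smoothness assumption made there.

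Corollary~\ref{cor:main} itself needs neither condition. For instance, it applies to the $2$-sum of the real planes whose unit balls are the regular $2n$-gons, $n\ge2$.
\end{example}

\begin{example}[Finite dimensional perturbations of Hilbert space]
Given a finite dimensional space $G$, take $E_1=G$, $E_n=\K$ for $n\ge2$, and $p_n=2$ for all $n$. Then $E=G\oplus_2\ell_2$, and $F=F_1$ is finite dimensional. By Theorem~\ref{thm:criterion}, $E$ is $\kappa$-categorical for every infinite $\kappa$, and its elementary class consists of the spaces $F_1\oplus_2H\cong G\oplus_2H$ with $H$ an infinite dimensional Hilbert space. This is \cite[Corollary 6.4]{HR}.
\end{example}

\begin{thebibliography}{BBHU}

\bibitem[AG]{AG} A. Aizpuru and F. J. Garc\'ia-Pacheco, \emph{$\mathsf L^2$-summand vectors in Banach spaces}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2109--2115.

\bibitem[BBHU]{BBHU} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, in: Model Theory with Applications to Algebra and Analysis, Vol.~2, Cambridge Univ. Press, 2008, 315--427.

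\bibitem[FMS]{FMS} T. Frayne, A. C. Morel and D. S. Scott, \emph{Reduced direct products}, Fund. Math. \textbf{51} (1962), 195--228.

\bibitem[FH]{FH} H. Freudenthal and W. Hurewicz, \emph{Dehnungen, Verk\"urzungen, Isometrien}, Fund. Math. \textbf{26} (1936), 120--122.

\bibitem[Ha]{Ha} J. Hanson, \emph{Strongly minimal sets and categoricity in continuous logic}, arXiv:2011.00610.

\bibitem[He]{He} S. Heinrich, \emph{Ultraproducts in Banach space theory}, J. Reine Angew. Math. \textbf{313} (1980), 72--104.

\bibitem[HR]{HR} C. W. Henson and Y. Raynaud, \emph{Asymptotically hilbertian modular Banach spaces: examples of uncountable categoricity}, Comment. Math. \textbf{56} (2016); arXiv:1606.03122. Statement numbers refer to the arXiv version.

\bibitem[JvN]{JvN} P. Jordan and J. von Neumann, \emph{On inner products in linear, metric spaces}, Ann. of Math. (2) \textbf{36} (1935), 719--723.

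\bibitem[SU]{SU} S. Shelah and A. Usvyatsov, \emph{Minimal types in stable Banach spaces}, arXiv:1402.6513.

\end{thebibliography}
\end{document}
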